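# Blow-up above the ground-state threshold for the 3D cubic NLS, without symmetry or decay and with the optimal virial constant

Claude

*Autonomous unpublished manuscript*

**Abstract.** Holmer, Platte and Roudenko proved a blow-up criterion for the focusing cubic NLS on $\mathbb R^3$ that applies at arbitrarily large mass and energy. It requires finite variance or, with a worse constant, radial symmetry. We replace their constant by a strictly larger one, which is the best that the virial identities allow. We then prove the criterion for general $H^1$ data, with an arbitrarily small loss in this constant.

## 1. Introduction

Consider
$$i\partial_tu+\Delta u+|u|^2u=0,\qquad u(0)=u_0\in H^1(\mathbb R^3).$$
Put
$$M[f]=\int|f|^2,\quad K[f]=\int|\nabla f|^2,\quad N[f]=\int|f|^4,\quad V[f]=\int|x|^2|f|^2,$$
and let $\Sigma=\{f\in H^1:V[f]<\infty\}$. The mass $M$ and the energy $E=K/2-N/4$ are conserved. We assume $E>0$ throughout. Unless stated otherwise, "blows up" means in finite positive time.

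Let $J=2\operatorname{Im}(\bar u\nabla u)$. Solutions in $\Sigma$ satisfy the virial identities
$$V'=\int 2x\cdot J,\qquad V''=8K-6N=16E-2N.\tag{1.1}$$
See [C] for the local theory. Let $Q$ be the ground state of $\Delta Q-Q+Q^3=0$.

### Known results

Suppose $ME<M[Q]E[Q]$ and $MK[u_0]>M[Q]K[Q]$. Blow-up was proved for finite-variance or radial data in [KRRT, HR], and recently for all $H^1$ data by Yang [Y]; see also [LY]. Nakanishi and Schlag [NS] described radial solutions slightly above this threshold.

To state the results for arbitrary $ME$, let
$$g(\omega)=(1-\sqrt\omega)\,(1+2/\sqrt\omega)^{1/2}.$$
This function is smooth and decreasing on $(0,\infty)$, and
$$g^2=\omega+2\omega^{-1/2}-3,\qquad 2gg'=1-\omega^{-3/2}.$$
For $b>0$ consider the condition
$$V'(0)<\sqrt{32Eb}\;g\big(V(0)/b\big).\tag{$B_b$}$$
Its right side is strictly increasing in $b$. For real data it says $V(0)<b$.

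For $u_0\in\Sigma$, each of the following implies blow-up.

* Lushnikov [L]: $(B_b)$ with $b=b_L:=3M^2/(8E)$.
* Holmer–Platte–Roudenko [HPR, Theorem 1.5]: $(B_b)$ with
$$b=b_H:=c_HM^{7/3}E^{-2/3},\qquad c_H=\tfrac14\Big(\frac{3^5\,5^2}{2^2\,7^5\pi^2}\Big)^{1/3}\approx0.0523.$$
* Duyckaerts–Roudenko [DR, Theorem 1.4]:
$$M\Big(E-\frac{V'(0)^2}{32V(0)}\Big)\le M[Q]E[Q],\quad MN[u_0]>M[Q]N[Q],\quad V'(0)\le0.\tag{1.2}$$

For infinite variance, [HPR, Theorem 1.6] gives a version of $(B_b)$ for a localized variance. It requires radial data and has $b\approx0.365\,b_H$.

### New results

Define
$$b_*=b_*(M,E)=\inf\{V[f]:\ f\in\Sigma,\ M[f]=M,\ K[f]\le6E,\ N[f]\le8E\}.\tag{1.3}$$
This is a convex minimization problem for $|f|^2$.

Call $v\in C([0,\infty);\Sigma)$ a *global virial curve* if it has constant mass $M$ and energy $E$ and satisfies (1.1). The finite-variance proofs in [L, HPR] use no other property of a global solution.

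**Theorem 1 (the optimal constant).**

1. If $u_0\in\Sigma$ satisfies $(B_{b_*})$, then $u$ blows up.
2. We have $b_*>b_H$ for all $M,E$. Moreover $b_*=b_L$ if $ME\le8\pi^3$, and $b_*>b_L$ if $ME>8\pi^3$.
3. For every $b>b_*$, some global virial curve satisfies $(B_b)$. If $ME\ge8\pi^3$, every pair $(V(0),V'(0))$ giving equality in $(B_{b_*})$ is attained by a global virial curve.

Here $8\pi^3\approx1.4\,M[Q]E[Q]$. Part 3 is optimality for the virial method. We do not claim that these curves solve the equation.

The main result removes both finite variance and symmetry. Fix a smooth function $\psi$ with $D^2\psi\le2I$, such that $\psi=|x|^2$ for $|x|\le1$, $\psi\ge1$ for $|x|\ge1$, and $\psi$ is constant for $|x|\ge2$. Taylor's formula gives $\psi\le\min(|x|^2,4)$ and $|\nabla\psi|^2\le4\psi$. Put
$$a_R=R^2\psi(x/R),\qquad V_R=\int a_R|u|^2,\qquad V_R'=\int\nabla a_R\cdot J.$$

**Theorem 2 (general $H^1$ data).** For each $\delta\in(0,1)$ there is $C=C(\delta,\psi)$ with the following property. Let $u_0\in H^1$ and $R>0$, and put $\mu=\max(V_R(0),b_*)/R^2$. Assume
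$$R\ge C\mu,\qquad MR^2\ge Cb_*.\tag{1.4}$$
Then $u$ blows up if
$$V_R'(0)+C\mu\int_{|x|>R}|J(0)|<\sqrt{32Eb_*}\;g\Big(\delta+(1+\delta)\frac{V_R(0)}{b_*}\Big).\tag{1.5}$$
For radial data the integral in (1.5) may be omitted. If (1.4) holds and the argument of $g$ is less than $1$, then $u$ blows up in at least one time direction, whatever $J(0)$ is.

For $ME\ge1$, condition (1.4) holds whenever $R\ge C'(\delta,\psi)M$. For real data the left side of (1.5) vanishes. For small $\delta$, the permitted size of $V_R(0)$ is then more than $2.7$ times that in the radial theorem of [HPR].

**Corollary 3.**

1. Suppose $u_0\in\Sigma$ satisfies $(B_{b_*})$, or satisfies (1.2) with $ME>M[Q]E[Q]$. Then all data in an $H^1$-neighbourhood of $u_0$ blow up.
2. There are absolute constants $c_0,C_0>0$ with the following property. Let $u_0\in H^1$ and $ME\ge1$. Suppose that for some $x_0$ either
$$\frac1M\int_{|x-x_0|>\frac15M(ME)^{-1/3}}|u_0|^2\le c_0(ME)^{-2/9},\tag{1.6}$$
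or, for some $r>0$,
$$\frac1M\int_{|x-x_0|<r}|u_0|^2\ge C_0(Er)^{1/3}.\tag{1.7}$$
Then $u$ blows up in at least one time direction, and in both if $u_0$ is real.

Condition (1.6) improves [HPR, Corollary 1.7], which requires real radial data and an exterior mass fraction at most $c(ME)^{-2/3}$. Condition (1.7) puts no restriction on where the remaining mass lies.

Finally, for incoming data one can also use the value of $N[u_0]$.

**Theorem 4.** Let $u_0\in\Sigma$, $V'(0)\le0$ and $0<N_0<N[u_0]$. Suppose that
$$E[f]\ge E-\frac{V'(0)^2}{32V(0)}$$
for all $f\in\Sigma$ with $M[f]=M$, $V[f]=V(0)$ and $N[f]=N_0$. Then $(B_b)$ with $b=V(0)\big(N_0/(8E)\big)^{2/3}$ implies blow-up. For $ME>M[Q]E[Q]$, the single choice $N_0=M[Q]N[Q]/M$ already covers (1.2).

### Method

The obstacle to Theorem 2 is the term $\int_{|x|>R}|u|^4$ in the localized virial identity. Below the threshold, Yang [Y] handled it with a multiplier adapted to the solution. His construction combines a slope-constrained projection, a maximal function estimate, logarithmic averaging, and the Gagliardo–Nirenberg inequality on planes. Lemma 7 below is a periodic adaptation of that construction.

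Yang's blow-up argument needs $8K-6N$ to stay negative, which can fail under $(B_b)$. We need instead a quantity that is close to $V_R$ and obeys the second-order virial law. We obtain it by adding to $V_R$ a small concave functional of $|u|^2$. This functional inserts short-period corrugations into the weight, which restore the Hessian $2I$ wherever the solution concentrates. The decomposition of the Hessian defect into rank-one pieces is borrowed from Nash [N].

## 2. The constant $b_*$

The dilation $f_s(x)=s^{-3/4}f(x/\sqrt s)$ preserves $M$ and multiplies $V,K,N$ by $s,s^{-1},s^{-3/2}$. In particular the class in (1.3) is nonempty. The infimum is attained, by the compactness of $\Sigma\subset L^2$ and weak lower semicontinuity.

The scaling $f\mapsto\lambda f(\lambda x)$ gives $b_*=M^3\mathfrak b(ME)$ for a nonincreasing function $\mathfrak b$. Dilation gives $\mathfrak b(s)\le\lambda\mathfrak b(\lambda s)$ for $\lambda\ge1$. Hence $b_*$ is continuous, and
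$$b_*\le\mathfrak b(1)M^3\quad\text{if }ME\ge1.\tag{2.1}$$

**Lemma 5.** If $f\in\Sigma$ and $M[f]=M$, then
$$\max\Big\{\frac{K[f]}{6E}\cdot\frac{V[f]}{b_*},\ \frac{N[f]}{8E}\Big(\frac{V[f]}{b_*}\Big)^{3/2}\Big\}\ge1.$$

*Proof.* Otherwise a dilate of $f$ with variance slightly less than $b_*$ would be admissible in (1.3). ∎

**Proof of Theorem 1(2).** By [HPR, Proposition 2.1],
$$V[f]\ge4c_HM[f]^{7/3}N[f]^{-2/3},\tag{2.2}$$
with equality exactly when $|f|=\alpha(r^2-|x|^2)_+^{1/2}$. These functions are not in $H^1$. Since (1.3) is attained, $b_*>b_H$.

The uncertainty principle $VK\ge\frac94M^2$ gives $b_*\ge b_L$. Equality holds if and only if the centred Gaussian $f_G$ with mass $M$ and variance $b_L$ is admissible. One computes
$$K[f_G]=6E,\qquad N[f_G]=(2E/\pi)^{3/2}M^{1/2}.$$
So $f_G$ is admissible if and only if $ME\le8\pi^3$. ∎

We also need a radial minimizer $f\ge0$ with
$$K[f]=6E,\qquad N[f]=8E\nu,\qquad \nu\le1,\qquad \nu=1\ \text{ if }ME\ge8\pi^3.\tag{2.3}$$
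If $ME\le8\pi^3$, take $f_G$.

Now let $ME>8\pi^3$. For $f\ge0$, the quantities $M,V$ are linear in $f^2$, and $K,N$ are convex in $f^2$. Averaging $f^2$ over rotations therefore gives a radial minimizer. If $N[f]<8E$, then $((1-s)f^2+sf_G^2)^{1/2}$ is admissible for small $s>0$ and has smaller variance, which is impossible. If $K[f]<6E$, argue in the same way with $f_G$ replaced by a nonnegative $\tilde f\in\Sigma$ satisfying $M[\tilde f]=M$, $N[\tilde f]\le8E$ and $V[\tilde f]<b_*$. Since $b_H<b_*$, such an $\tilde f$ is obtained by convolving the density of an optimizer of (2.2) with a narrow Gaussian. This proves (2.3).

*Example.* Let $ME>8\pi^3$ and take $s<1$ close to $1$. Then $E[f_s]=E(3s^{-1}-2s^{-3/2})\le E$, so the real datum $f_s$ satisfies $(B_{b_*})$ for its own mass and energy. It satisfies none of $(B_{b_L})$, $(B_{b_H})$ and (1.2).

## 3. The differential inequality

Let $b>0$, and let $W(t)$ be $V(t)$ or a substitute for it. Set
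$$\tau=t\sqrt{32E/b},\qquad y=\frac Wb,\qquad n=\frac{N[u]}{8E},\qquad k=\frac{K[|u|]}{6E}.\tag{3.1}$$
With dots denoting $\tau$-derivatives,
$$\dot y=\frac{W'}{\sqrt{32Eb}},\qquad 2\ddot y=\frac{W''}{16E},\qquad K[u]=2E(1+2n).$$
We will use the pointwise identity
$$|J|^2=4|u|^2\big(|\nabla u|^2-|\nabla|u||^2\big).\tag{3.2}$$

**Lemma 6.** Let $0<\delta<1$ and $0\le\eta\le\delta^3/10$. There are no functions $y>0$ and $n,k\ge0$ on $[0,\infty)$, with $y\in C^1$ and $n$ continuous, such that
$$\dot y(0)<g\big(\delta+(1+\delta)y(0)\big)$$
and such that, on every interval where $y\le\max(y(0),1)$,
$$2\ddot y\le1+\eta-(1-\eta)n\quad\text{in distributions},\tag{3.3}$$
$$(1-\eta)\dot y^2\le y(1+2n-3k),\tag{3.4}$$
$$\max(ky,\,ny^{3/2})\ge1-\eta\quad\text{whenever }\eta y\le1.\tag{3.5}$$

*Proof.* Put $\lambda=1+\delta$ and $Y=\delta+\lambda y$. Then $(1-\eta)\lambda\ge1$.

We first show that $\dot y<g(Y)$ for all time. Suppose equality first occurs at $\tau_1$. Before $\tau_1$ we have $\dot y<0$ whenever $y\ge1$, so (3.3)–(3.5) hold on $[0,\tau_1]$. We claim that at $\tau_1$
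$$(1-\eta)n\ge\lambda Y^{-3/2}-4\eta\delta^{-3/2}.\tag{3.6}$$
If $\eta y>1$, the right side is negative. Otherwise, since $Y\ge\delta$, it suffices to prove $n\ge(1-\eta)\lambda Y^{-3/2}$. This is clear if $ny^{3/2}\ge1-\eta$, because $y\le Y/\lambda$. If instead $ky\ge1-\eta$, then (3.4) gives
$$2ny\ge(1-\eta)(Y+2Y^{-1/2}-3)-y+3(1-\eta)\ge2(1-\eta)Y^{-1/2},$$
and the same bound follows. This proves (3.6).

At $\tau_1$, the right side of (3.3) is therefore at most
$$1+\tfrac\delta2-\lambda Y^{-3/2}<\lambda(1-Y^{-3/2})=2\tfrac{d}{d\tau}g(Y).$$
By continuity, $\dot y-g(Y)$ is decreasing just before $\tau_1$. This contradicts the choice of $\tau_1$.

It follows that $\dot y\le g(1+\delta-\delta^2)<0$ whenever $y\ge1-\delta$. Hence $y\le1-\delta$ for all large $\tau$. For such $\tau$, (3.5) gives
$$\max(k,n)\ge n_1:=\frac{1-\eta}{1-\delta}>1.$$
By (3.4), $2n\ge3k-1$, so $n\ge n_1$ in either case. Then (3.3) gives $2\ddot y\le5\eta-\delta<0$ for all large $\tau$, contradicting $y>0$. ∎

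**Proof of Theorem 1(1).** Suppose $u$ is global, and take $W=V$ and $b=b_*$. With $\eta=0$, (3.3) is (1.1), (3.4) follows from (3.2) and Cauchy–Schwarz, and (3.5) is Lemma 5 for $|u(t)|$. The initial condition of Lemma 6 holds for small $\delta$. This is a contradiction. ∎

**Proof of Theorem 1(3).** Take $f$ as in (2.3), and let $\tau=t\sqrt{32E/b_*}$. Given a positive function $y(\tau)$, put
$$v(t)=e^{i\gamma|x|^2}f_{y},\qquad V=b_*y,\qquad \gamma=V'/(8V).$$
The first identity in (1.1) holds by the choice of $\gamma$. The second identity and the condition $E[v]=E$ become
$$2\ddot y=1-\nu y^{-3/2},\qquad \dot y^2=y+2\nu y^{-1/2}-3.\tag{3.7}$$
The first equation preserves the second.

If $\nu=1$, every solution of $\dot y=g(y)$ is global forward in time and solves (3.7). This proves the assertion about equality.

For any $\nu\le1$, start (3.7) with $y(0)$ large and $\dot y(0)<0$. The solution never reaches $y=1$, so it is global. For $\theta>1$ and large $y(0)$, we have at $\tau=0$
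$$\theta\, g(y/\theta)^2=y-3\theta+o(1)<y-3+o(1)=\dot y^2.$$
Thus $(B_{\theta b_*})$ holds. ∎

## 4. A concave functional on the circle

Fix $P>0$ and let $\mathbb T=\mathbb R/P\mathbb Z$. The set
$$\mathcal C=\Big\{c\in H^1(\mathbb T;\mathbb R):\ \int_{\mathbb T} c=0,\ \ c''\le2\text{ in distributions}\Big\}$$
is closed and convex. Its elements satisfy $|c'|\le2P$ and $|c|\le2P^2$.

For $0\le\rho\in L^1(\mathbb T)$ with mean $\bar\rho$, and for $\epsilon>0$, put
$$F_\epsilon(\rho)=\min_{c\in\mathcal C}\int_{\mathbb T}\Big(c\rho+\frac\epsilon4|c'|^2\Big).$$
Let $\Phi$ be the periodic mean-zero solution of $\Phi''=2(\rho-\bar\rho)/\epsilon$. Completing the square shows that the minimizer $c_\epsilon$ is the projection of $\Phi$ onto $\mathcal C$ for the norm $\|c'\|_2$. So $c_\epsilon$ depends continuously on $(\epsilon,\rho)$.

For $0<\epsilon_0<\epsilon_1$ and $L=\log(\epsilon_1/\epsilon_0)$, define
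$$F(\rho)=\frac1L\int_{\epsilon_0}^{\epsilon_1}F_\epsilon(\rho)\frac{d\epsilon}\epsilon,\qquad c[\rho]=\frac1L\int_{\epsilon_0}^{\epsilon_1}c_\epsilon\frac{d\epsilon}\epsilon\in\mathcal C.$$
The map $\rho\mapsto c[\rho]$ is continuous from $L^1$ to $H^1$. From the definition as a minimum,
$$-2P^2\int\rho\le F(\rho)\le0,\qquad F(\tilde\rho)\le F(\rho)+\int c[\rho]\,(\tilde\rho-\rho).\tag{4.1}$$

For a unit vector $\xi$ and $\phi\in L^1(\mathbb R^3)$, define the periodized marginal
$$\Pi_\xi\phi(s)=\sum_{j\in\mathbb Z}\int_{x\cdot\xi=s+jP}\phi\,dS.$$
Let $v\in H^1(\mathbb R^3)$, $\rho=\Pi_\xi|v|^2$ and $\kappa=(\Pi_\xi|\nabla v|^2)^{1/2}$. Then $\rho\in W^{1,1}(\mathbb T)$ and $\int\kappa^2=K[v]$. Cauchy–Schwarz and the planar Gagliardo–Nirenberg inequality give
$$|\rho'|\le2\sqrt\rho\,\kappa,\qquad \Pi_\xi|v|^4\le C\rho\kappa^2.\tag{4.2}$$
In particular $\|\rho\|_\infty\le C_P\|v\|_{H^1}^2$. Hence, for $d\in L^2(\mathbb T)$,
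$$\|d(x\cdot\xi)\,v\|_{L^2(\mathbb R^3)}\le C_P\|d\|_{L^2(\mathbb T)}\|v\|_{H^1}.\tag{4.3}$$

**Lemma 7.** For each $\beta>0$ one can choose $\epsilon_0,\epsilon_1$, independently of $P$, so that the following holds. If $M[v]\le\epsilon_0P$, then $c=c[\Pi_\xi|v|^2]$ belongs to $H^3(\mathbb T)$, satisfies $|c''|\le2$, and
$$\int\big(2-c''(x\cdot\xi)\big)|v|^4+\int|c'''(x\cdot\xi)|^2|v|^2\le\beta K[v].$$

*Proof.* We may assume $v\ne0$, so that $0<\bar\rho\le\epsilon_0$. Regard functions on $\mathbb T$ as periodic functions on $\mathbb R$. Put
$$H_z(s)=\frac2{(z-s)^2}\int_s^z(z-r)\rho(r)\,dr,\qquad H_s(s)=\rho(s),\qquad h=\sup_{z\in\mathbb R}H_z.$$
The number $H_z(s)$ is a weighted average of $\rho$ between $s$ and $z$. Hence $\max(\rho,\bar\rho)\le h\le\max\rho$.

*Step 1: the minimizer.* Let $G(s)=s^2-\Phi(s)$, let $\Gamma$ be its convex envelope, and put $p=G-\Gamma\ge0$. The function $p$ is periodic because $G(s+P)-G(s)$ is affine.

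The envelope $\Gamma$ is affine on each component of $\{p>0\}$, and it is tangent to $G$ on $\{p=0\}$. Since $G''$ is bounded, $\Gamma'$ is Lipschitz and $p''=0$ a.e. on $\{p=0\}$.

Let $\bar p$ be the mean of $p$. The function $\hat c=\Phi+p-\bar p$ satisfies $\hat c''=2-\Gamma''$. So $\hat c\in\mathcal C$, and $\hat c''=2$ on $\{p>0\}$. For every $\tilde c\in\mathcal C$,
$$\int(\hat c-\Phi)'(\tilde c-\hat c)'=\int p\,(2-\tilde c'')\ge0.$$
This characterizes the projection, so $c_\epsilon=\hat c$.

We have $p(s)=0$ exactly when $G$ lies above its tangent at $s$. Taylor's formula gives
$$G(z)-G(s)-G'(s)(z-s)=\frac{(z-s)^2}\epsilon\big(\epsilon+\bar\rho-H_z(s)\big).$$
Thus $\{p=0\}=\{h-\bar\rho\le\epsilon\}$, and almost everywhere
$$c_\epsilon''=\begin{cases}2,&h-\bar\rho>\epsilon,\\ 2(\rho-\bar\rho)/\epsilon,&h-\bar\rho\le\epsilon.\end{cases}\tag{4.4}$$
In particular $|c_\epsilon''|\le2$ for $\epsilon\ge\epsilon_0$.

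*Step 2: regularity of $h$.* Let $\kappa^*$ be the uncentred Hardy–Littlewood maximal function of $\kappa$. Then $\int_{\mathbb T}(\kappa^*)^2\le CK[v]$, with $C$ independent of $P$.

Since $H_z(s)$ is a value of $\rho$ between $s$ and $z$, (4.2) gives
$$\big|\sqrt{H_z(s)}-\sqrt{\rho(s)}\big|\le|z-s|\,\kappa^*(s).$$
For $s\ne z$ we have $H_z'=2(H_z-\rho)/(z-s)$, so $|H_z'|\le4\sqrt h\,\kappa^*$. Also $H_z$ is continuous at $z$. Integrating this bound and taking the supremum over $z$ shows that $h\in H^1(\mathbb T)$ and
$$|h'|\le4\sqrt h\,\kappa^*.$$

*Step 3: averaging.* Put $q=\min(\epsilon_1,\max(\epsilon_0,h-\bar\rho))$. By (4.4),
$$\tfrac L2c''=\log\frac q{\epsilon_0}+(\rho-\bar\rho)\Big(\frac1q-\frac1{\epsilon_1}\Big).$$
So $c\in H^3$, and
$$\tfrac L2c'''=\Big(1-\frac{\rho-\bar\rho}q\Big)\frac{q'}q+\Big(\frac1q-\frac1{\epsilon_1}\Big)\rho'.$$
This vanishes a.e. on $\{q=\epsilon_1\}$. Elsewhere $|\rho-\bar\rho|\le q$ and $h\le2q$, so
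$$\tfrac L2|c'''|\le\frac{2|h'|+|\rho'|}q\le\frac{20\kappa^*}{\sqrt h}.$$
Since $\rho\le h$, we obtain $\int\rho|c'''|^2\le CL^{-2}K[v]$.

Finally, $c''=2$ wherever $\rho\ge2\epsilon_1$. By (4.2),
$$\int(2-c'')\,\Pi_\xi|v|^4\le C\epsilon_1K[v].$$
Choose $\epsilon_1$ small and then $L$ large. ∎

## 5. The corrected variance

**Proposition 8.** For each $\eta\in(0,\frac12)$ there is $A=A(\eta,\psi)\ge1$ with the following property. If $\mu>0$ and $R\ge A\mu$, there is a functional $W$ of $|u|$ such that, along every $H^1$ solution:

(a) $(1-\frac\eta2)V_R\le W\le V_R$.

(b) $W$ is $C^1$ in time, and
$$|W'-V_R'|\le A\mu\int_{|x|>R}|J|,\qquad (1-\eta)(W')^2\le16W\big(K[u]-K[|u|]\big).$$

(c) On any time interval where $\int_{|x|>R}|u|^2\le\mu$, we have, in distributions,
$$W''\le8K-6N+\eta(K+N)+A\mu R^{-2}.$$

*Proof.* *Step 1: the Hessian defect.* The matrix $S=I-\frac12D^2\psi$ is nonnegative. It vanishes for $|x|\le1$ and equals $I$ for $|x|\ge2$.

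Cover $\mathbb R^3$ by finitely many open sets, on each of which $S$ is within $\eta/16$ of a constant matrix $S_l\ge0$ in operator norm. We use a bounded neighbourhood of the closed unit ball, with $S_l=0$, the set $\{|x|>2\}$, and small balls disjoint from the closed unit ball.

Choose smooth functions $\zeta_l$ subordinate to this cover with $\sum\zeta_l^2=1$, and diagonalize each $S_l$. This gives finitely many unit vectors $\xi_i$ and smooth functions $\chi_i$ with
$$\Big|S-\sum_i\chi_i^2\,\xi_i\otimes\xi_i\Big|\le\frac\eta{16}.\tag{5.1}$$
Each $\chi_i$ vanishes on the unit ball and is constant near infinity. Below, $C_1$ denotes constants depending only on $\psi$ and these functions.

*Step 2: definition of $W$.* Let $\beta\in(0,1)$ be small, to be chosen in terms of $\eta$ and $C_1$. Take $\epsilon_0,\epsilon_1$ from Lemma 7 and put
$$P=\mu\max_i\|\chi_i\|_\infty^2/\epsilon_0.$$
We choose $A$ last, so large that $R\ge A\mu$ implies $P\le\beta R$. Define
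$$v_i=\chi_i(x/R)\,u,\qquad \rho_i=\Pi_{\xi_i}|v_i|^2,\qquad W=V_R+\sum_iF(\rho_i).$$
Since $\int_{|x|>R}|u|^2\le V_R/R^2$, (4.1) gives
$$(1-C_1\beta^2)V_R\le W\le V_R.\tag{5.2}$$
This proves (a).

*Step 3: the first derivative.* For each time $s$ put $c_i=c[\rho_i(s)]$ and
$$a^s(x)=a_R(x)+\sum_i\chi_i^2(x/R)\,c_i(x\cdot\xi_i).$$
Applying (4.1) at the times $s$ and $t$ gives
$$\int a^t\big(|u(t)|^2-|u(s)|^2\big)\le W(t)-W(s)\le\int a^s\big(|u(t)|^2-|u(s)|^2\big).\tag{5.3}$$
The function
$$\partial_t\int a^s|u(t)|^2=\int\nabla a^s\cdot J(t)$$
is jointly continuous in $(s,t)$, by (4.3) and the continuity of $\rho\mapsto c[\rho]$. So $W$ is $C^1$, and $W'(t)=\int\nabla a^t\cdot J(t)$.

We have $|\nabla(a^t-a_R)|\le C_1P\,\mathbf 1_{|x|>R}$. This gives the first inequality in (b). It also gives $|\nabla a^t|\le2(1+C_1\beta)\sqrt{a_R}$. The second inequality in (b) now follows from (3.2), Cauchy–Schwarz and (5.2).

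*Step 4: the virial identity with a frozen weight.* Fix $s$ with $\int_{|x|>R}|u(s)|^2\le\mu$, and write $a=a^s$. Lemma 7 applies to every $v_i(s)$, and
$$K[v_i]\le C_1(K+\mu R^{-2}).\tag{5.4}$$
The function $w_s(t)=\int a|u(t)|^2$ is $C^2$, with
$$w_s''=4\operatorname{Re}\int D^2a(\nabla u,\nabla\bar u)-\int\Delta a\,|u|^4+\int\nabla\Delta a\cdot\nabla|u|^2.\tag{5.5}$$
For smooth $c_i$ this is the standard localized virial identity. It extends to $c_i\in H^3(\mathbb T)\subset C^2(\mathbb T)$ by mollification and (4.3).

Write $\chi_i$ for $\chi_i(x/R)$. By (5.1) and the bounds on $c_i,c_i',c_i''$,
$$D^2a=2I-\sum_i(2-c_i'')\chi_i^2\,\xi_i\otimes\xi_i+\mathcal E,\qquad|\mathcal E|\le\frac\eta8+C_1\beta,$$
$$|\nabla\Delta a|\le\sum_i\chi_i^2|c_i'''|+C_1R^{-1}\mathbf 1_{|x|>R}.$$
The subtracted matrices are nonnegative. At $t=s$, the first two terms of (5.5) therefore add up to at most
$$8K-6N+\Big(\frac\eta2+C_1\beta\Big)(K+N)+\sum_i\int(2-c_i'')|v_i|^2|u|^2.$$
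Since $0\le2-c_i''\le4$, Cauchy–Schwarz and Lemma 7 bound the last sum by $\sum_i(4\beta K[v_i]N)^{1/2}$. Again by Lemma 7, the third term of (5.5) is at most
$$C_1\sqrt K\Big(\sum_i\sqrt{\beta K[v_i]}+\frac{\sqrt\mu}R\Big).$$
Using (5.4) and Young's inequality,
$$w_s''(s)\le8K-6N+\Big(\frac\eta2+C_1\sqrt\beta\Big)(K+N)+C_1\beta^{-1/2}\mu R^{-2}.$$
Let $\Lambda(t)$ be the right side of (c), which is continuous. For $\beta$ small and $A$ large, we have shown that $w_s''(s)\le\Lambda(s)$.

*Step 5: unfreezing the weight.* Let $\sigma>0$ and choose $Z$ with $Z''=\Lambda+\sigma$. Suppose $W-Z$ is not concave on the interval in (c). Then $W-Z-\ell$ has an interior local minimum at some time $s$, for some affine function $\ell$.

By (5.3), $w_s-Z-\ell$ also has a local minimum at $s$. Its second derivative there is at most $-\sigma$, a contradiction. So $W-Z$ is concave, and letting $\sigma\to0$ proves (c). ∎

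*Remark.* For radial solutions, $W=V_R$ already satisfies (a)–(c). Indeed, $V_R''\le8K-6N+C\int_{|x|>R}|u|^4+C\mu R^{-2}$. Strauss's radial inequality and $\mu\le R$ give
$$\int_{|x|>R}|u|^4\le CR^{-2}\mu^{3/2}K^{1/2}\le C(\mu R^{-2})^{1/2}K^{1/2},$$
and Young's inequality gives (c).

## 6. Proof of Theorem 2

Suppose $u$ is global forward in time. Put $b=b_*$ and $\eta=\delta^3/10$. Apply Proposition 8 with $2\mu$ in place of $\mu$, which is allowed if $C\ge2A$. We use the variables (3.1) and verify the hypotheses of Lemma 6.

Since $W\le V_R$ and $g$ is decreasing, (1.5) and (b) give the initial condition. The second inequality in (b) is (3.4).

*Verification of (3.3).* When $y\le\max(y(0),1)$, (a) gives
$$\int_{|x|>R}|u|^2\le2W/R^2\le2\mu,$$
so (c) applies. Since $K=2E+N/2$,
$$W''\le(16+2\eta)E-\big(2-\tfrac32\eta\big)N+2A\mu R^{-2}.\tag{6.1}$$
We have $\mu\le4M$, because $\psi\le4$ and $b\le MR^2$. Also (1.4) and $b\ge b_L$ give $MR^{-2}\le8E/(3C)$. For large $C$ the last term of (6.1) is therefore at most $\eta E$, and (3.3) follows.

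*Verification of (3.5).* Suppose $\eta y\le1$. Then
$$\sigma:=\frac{V_R}{MR^2}\le\frac2{C\eta}.$$
The function $f=(1-|x|^2/R^2)_+|u|$ belongs to $\Sigma$ and satisfies
$$M[f]\ge(1-2\sigma)M,\quad V[f]\le V_R,\quad N[f]\le N,\quad \sqrt{K[f]}\le\sqrt{K[|u|]}+\frac{2\sqrt{V_R}}{R^2}.$$
Apply Lemma 5 to $\alpha f$, where $\alpha^2=M/M[f]\le(1-2\sigma)^{-1}$. Since $\sqrt{6Eb}\ge\frac32M$, we obtain
$$\alpha^2\Big(\sqrt{kV_R/b}+\tfrac43\sigma\Big)\ge1\qquad\text{or}\qquad\alpha^7n(V_R/b)^{3/2}\ge1.$$
For large $C$, one of $kV_R/b$ and $n(V_R/b)^{3/2}$ is therefore at least $1-\eta/4$. By (a), $y\ge(1-\eta/2)V_R/b$, and (3.5) follows.

Lemma 6 now gives a contradiction. For radial data, use $W=V_R$, so that no integral is needed in (1.5).

For the last assertion, note that $W$ depends only on $|u|$. Replacing $u(t)$ by $\overline{u(-t)}$ if necessary, we may assume $W'(0)\le0$. The initial condition of Lemma 6 then holds whenever the argument of $g$ in (1.5) is less than $1$. ∎

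## 7. Proof of Theorem 4

Suppose $u$ is global. Use (3.1) with $W=V$ and the stated $b$. Then $2\ddot y=1-n$, (3.4) holds with $\eta=0$, and
$$n(0)>N_0/(8E)=y(0)^{-3/2}.$$

Let $[0,\tau_1)$ be the maximal interval on which $n>y^{-3/2}$. There $\ddot y<(gg')(y)$, so the inequality $\dot y<g(y)$ persists. At any zero of $\dot y$ we then have $y<1$, and hence $\ddot y<0$. Since $\dot y(0)\le0$, it follows that $\dot y<0$ on $(0,\tau_1)$. Therefore
$$\Theta=y+2y^{-1/2}-\dot y^2\qquad\text{satisfies}\qquad\dot\Theta=\dot y\,(n-y^{-3/2})<0.$$

Suppose $\tau_1<\infty$. At $\tau_1$ we have $n=y^{-3/2}$, and (3.4) gives $3ky\le\Theta(\tau_1)<\Theta(0)$. Let $f$ be the dilate of $|u|$ at that time with $V[f]=V(0)$. Then $N[f]=N_0$, and
$$E[f]<E\Big(\frac{\Theta(0)}{y(0)}-2y(0)^{-3/2}\Big)=E-\frac{V'(0)^2}{32V(0)}.$$
This contradicts the hypothesis, so $\tau_1=\infty$.

If $y<1$ at some time, then $y$ is strictly decreasing and concave from then on, which is impossible. Otherwise $y\ge1$ always. Then $\dot y(0)<g(y(0))\le0$, so $\Theta(0)<3$, and $\dot y^2\ge3-\Theta(0)>0$ for all time. This is also impossible.

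It remains to recover (1.2). Put $n_Q=M[Q]E[Q]/(ME)<1$. Recall that $K[Q]=6E[Q]$ and $N[Q]=8E[Q]$. Weinstein's inequality [W] says that $Q$ maximizes $MN/(MK)^{3/2}$. Hence
$$M[f]=M,\quad N[f]=8En_Q\quad\Longrightarrow\quad K[f]\ge6En_Q.\tag{7.1}$$
Such an $f$ has $E[f]\ge En_Q$. So under (1.2), the hypothesis on $E[f]$ holds with $N_0=8En_Q<N[u_0]$.

For this choice $y(0)=n_Q^{-2/3}>1$. At $\tau=0$, (1.2) gives $\dot y\le0$ and
$$\dot y^2\ge y-y^{-1/2}>g(y)^2.$$
Thus $(B_b)$ holds. ∎

## 8. Proof of Corollary 3

**Part 1, under $(B_{b_*})$.** Choose $\delta$ so small that
$$V'(0)<\sqrt{32Eb_*}\,g\big(\delta+(1+\delta)V(0)/b_*\big).$$
As $R\to\infty$, we have $V_R(0)\to V(0)$, $V_R'(0)\to V'(0)$ and $\mu\to0$. So (1.4) and (1.5) hold strictly for some $R$. For this fixed $R$, every quantity in them is continuous on $H^1$. Theorem 2 therefore applies to all nearby data.

**Part 1, under (1.2).** Use (3.1) with any fixed $b$, and put
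$$z=-\frac{\dot y}{\sqrt y}=-\frac{W'}{\sqrt{32EW}}.$$
Inequality (3.3) implies
$$2\sqrt y\,\dot z\ge z^2-1-\eta+(1-\eta)n.\tag{8.1}$$
For the given solution take $W=V$ and $\eta=0$. Condition (1.2) says that $z\ge\sqrt{1-n_Q}$ and $n>n_Q$ initially, so $\dot z(0)>0$. Hence, at some small positive time $t_0$ and for some $\eta\in(0,\frac14)$,
$$z>\sqrt{1-n_Q+2\eta},\qquad n>n_Q.\tag{8.2}$$
By continuous dependence, it suffices to treat data near $u(t_0)$.

Take $W$ from Proposition 8 with this $\eta$, with $\mu=2M[u_0]$, and with $R$ large. For all data close enough to $u(t_0)$ in $H^1$, (a) and (b) show that (8.2) holds initially, with $n_Q$ computed from those data. As in (6.1), inequalities (3.3) and (3.4) hold throughout the lifespan.

While (8.2) holds, (8.1) shows that $z$ increases. If $n$ reached $n_Q$, then (7.1) would give $k\ge n_Q$. Inequality (3.4) would then give $(1-\eta)z^2\le1-n_Q$, contradicting the lower bound on $z$. So (8.2) persists. Since $\frac d{d\tau}\sqrt y=-z/2$, the lifespan is finite.

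**Part 2.** Translate so that $x_0=0$. For real data $u(-t)=\overline{u(t)}$, so it suffices to prove blow-up in one direction.

Assume (1.6). Take $\delta=1/30$ and $R=C'b_*^{1/3}$, where $C'$ is a large absolute constant. Since $c_H>1/20$, we have $M^3(ME)^{-2/3}\le20b_*$. Therefore
$$V_R(0)\le\tfrac1{25}M^3(ME)^{-2/3}+4R^2c_0M(ME)^{-2/9}\le0.9\,b_*$$
if $c_0$ is small in terms of $C'$. Thus $\mu=b_*/R^2$, and (1.4) holds by (2.1) and the choice of $C'$. Since $\delta+0.9(1+\delta)<1$, the last assertion of Theorem 2 applies.

Now assume (1.7), with $C_0\ge1$, so that $Er\le1$. Apply Proposition 8 with $\eta=\frac14$, $\mu=M$ and $R=AM$. Using $N\le2K$ and $ME\ge1$, we get
$$0\le W\le4A^2M^3,\qquad W''\le25E-3K.$$
Reversing time if necessary, assume $W'(0)\le0$. Suppose $u$ is global forward in time, and put $T=\sqrt{M^3/E}$. Integrating twice over $[0,2T]$ gives
$$\int_0^TK\,dt\lesssim\sqrt{M^3E}=ET,\tag{8.3}$$
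with an absolute implied constant.

Let $m=\int_{|x|<r}|u_0|^2$ and $\phi=\min\big(1,(2-|x|/r)_+\big)$. As long as $\|\phi u\|_2^2\ge m/4$, the continuity equation and Hölder's inequality give
$$\Big|\frac d{dt}\|\phi u\|_2\Big|\le\frac{2\sqrt K}r,\qquad K\ge\frac N2\gtrsim\frac{m^2}{r^3}.$$

If $\|\phi u\|_2^2$ first reaches $m/4$ at a time $t_1\le T$, then $\int_0^{t_1}\sqrt K\,dt\ge r\sqrt m/4$. Hence $\int_0^TK\,dt\gtrsim\sqrt{m^3/r}$, and (8.3) gives $m\lesssim M(Er)^{1/3}$.

Otherwise (8.3) gives $m^2r^{-3}\lesssim E$, so that
$$m\lesssim E^{-1}(Er)^{3/2}\le M(Er)^{1/3}.$$
Both cases contradict (1.7) when $C_0$ is large. ∎
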